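# Limit laws and sharp asymptotics for the largest and smallest faces of random inscribed polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Rademacher, Schütt and Werner determined, up to constant factors, the expected largest and smallest facet volume of the convex hull of $N$ random points on a sphere. We find the exact asymptotics. We also show that the normalized extremes converge, with all moments, to independent Gumbel and Weibull variables. The results hold for faces of every positive dimension, for every $C^3$ convex body of positive curvature in dimension at least three, and for every positive Lipschitz density on its boundary.

## 1. Introduction

### Previous results

Let $P_N$ be the convex hull of $N$ independent uniform points on $S^d\subset\mathbb R^{d+1}$. Leroux, Rademacher, Schütt and Werner [9, Theorems 1 and 2] proved that its largest and smallest facet volumes satisfy

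$$\mathbb EV_{\max}\asymp \frac{\log N}{N},\qquad \mathbb EV_{\min}\asymp\begin{cases}N^{-8/5},&d=2,\\ N^{-3/2},&d\ge3.\end{cases}$$

Their $n$ is our $d+1$. To our knowledge these are the best results for this model. The case $d=1$ belongs to the classical theory of uniform spacings, and we omit it.

More is known for related models.

- Chenavier [6] found Gumbel and Weibull limits for the largest and smallest triangle of the planar Poisson–Delaunay tessellation.
- Otto [11] proved Poisson and Gumbel limits for large full-dimensional Poisson–Delaunay cells in every dimension. Volume tails of typical cells are studied in [7].
- Calka and Yukich [5] announced a Gumbel limit for the largest facet when the points are sampled from the *interior* of a smooth body.
- Probabilistic bounds for the longest Delaunay edge are given in [2]. Sambale, Schulte and Thäle [13] proved Gumbel limits for longest edges in empty region graphs, where one prescribed region decides whether an edge is present.

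### Setting

Fix $d\ge2$ and $1\le k\le d$, and put $j=d-k$. Let $K\subset\mathbb R^{d+1}$ be a convex body whose boundary $M$ is $C^3$ with positive Gauss curvature. Let $\mu=f\,\mathcal H^d|_M$ be a probability measure with $f$ positive and Lipschitz. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $\mathcal X_N=\{X_1,\dots,X_N\}$ and $P_N=\operatorname{conv}\mathcal X_N$. From now on, $V_{\max}$ and $V_{\min}$ are the largest and smallest $k$-volumes $|F|$ of the $k$-faces $F$ of $P_N$.

Let $\nu(x)$ be the outer unit normal and $S_x$ the shape operator at $x\in M$. Put $U_x=S_x^{-1/2}$ and $D(x)=\det U_x$. Let $\mathcal G$ be the set of pairs $(x,E)$, where $E$ is a $k$-dimensional subspace of $T_xM$. It carries the probability measure $d\bar\mu=d\mu(x)\,dE$; measures on Grassmannians are always the invariant probability measures. Let $J(x,E)$ be the factor by which $U_x$ multiplies $k$-volume in $E$, and set

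$$\varphi=fDJ^{-d/k},\qquad \varphi_*=\min_{\mathcal G}\varphi .$$

**If $k=d$, or if $K$ is a ball, then $\varphi=f$.**

Write $\kappa_m$ for the volume of the unit $m$-ball, $\omega_m=m\kappa_m$, and $b_{m,k}=\frac{\omega_{m-k+1}\cdots\omega_m}{\omega_1\cdots\omega_k}$. Put

$$\tau=\frac{(k+1)^{(k+1)/2}}{k!\,k^{k/2}},\qquad c_0=\frac{(k!)^{j}\,\omega_k^{k+1}\,b_{d,k}}{(k+1)\,d\,\kappa_d^k}.$$

Here $\tau$ is the volume of a regular simplex inscribed in $S^{k-1}$.

**Constants for the maximum.** With $\ell=(k-1)(k+2)/4$, let

$$Q=\frac{\Gamma(\frac{j+1}2)}{j!\sqrt\pi}\left(\sqrt{\frac{\pi d}2}\,\frac{\Gamma(\frac d2)}{\Gamma(\frac{d+1}2)}\right)^{j},\qquad 
H=\frac{\Gamma(\frac k2)^{k+1}(1+\frac1k)^{(k^2-k-1)/2}}{\sqrt{2\pi}\,\prod_{i=1}^k\Gamma(\frac i2)}\Big(\frac{2k}d\Big)^{\ell},$$

$$A=c_0\tau^{j+1}QH,\qquad \beta=\frac{d-k}2-\frac{(k-1)(k-2)}4 .$$

Define $a_N$ by

$$AN(\log N)^\beta\int e^{-a_N\varphi/\varphi_*}\,d\bar\mu=1. \tag{1}$$

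For constant $\varphi$ this gives $a_N=\log N+\beta\log\log N+\log A$.

**Constants for the minimum.** Let

$$\alpha=d\quad(k=1),\qquad \alpha=d-\tfrac13\quad(k=2),\qquad \alpha=d-k+2\quad(k\ge3),$$

$$\delta_2=\frac{2^{7/3}}{3\,\Gamma(\frac23)^3},\qquad 
\delta_k=2\,k!\,\frac{\Gamma(\frac k2)^k\,\Gamma(\frac{k^2-2k-1}2)}{\Gamma(\frac{k-1}2)^{k+1}\,\Gamma(\frac{k^2-2k}2)}\quad(k\ge3).$$

For $k=1$ put $\lambda=\frac{\kappa_d}2\int\varphi\,d\bar\mu$. For $k\ge2$ put

$$\lambda=\frac{c_0\delta_k}{\alpha}\int(\kappa_d\varphi)^{k\alpha/d}\,d\bar\mu\,\int_0^\infty s^{k-1-k\alpha/d}\,q(s)\,ds .$$

For facets $q(s)=e^{-s}$. For $k<d$, $q$ is the explicit integral (6) below.

### Results

Normalize face volumes by

$$\xi(F)=N\kappa_d\varphi_*\,(|F|/\tau)^{d/k}-a_N,\qquad \zeta(F)=(\lambda N)^{1/\alpha}N^{k/d}\,|F| .$$

**Theorem 1.** *As $N\to\infty$, with $F$ ranging over the $k$-faces of $P_N$, the following hold.*

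1. *The point processes $\{\xi(F)\}$ on $(-\infty,\infty]$ and $\{\zeta(F)\}$ on $[0,\infty)$ converge jointly in distribution to independent Poisson processes with intensities $e^{-y}dy$ and $\alpha u^{\alpha-1}du$.*
2. *For $y\in\mathbb R$ and $u>0$,*
$$\mathbb P(\max\xi\le y,\ \min\zeta>u)\to\exp(-e^{-y}-u^\alpha),$$
*and all moments of $(\max\xi,\min\zeta)$ converge to those of the limit.*
3. *With $\gamma$ denoting Euler's constant,*
$$\mathbb EV_{\max}=\tau\left(\frac{a_N+\gamma+o(1)}{N\kappa_d\varphi_*}\right)^{k/d},\qquad 
\mathbb EV_{\min}\sim\Gamma\Big(1+\frac1\alpha\Big)\lambda^{-1/\alpha}N^{-\frac kd-\frac1\alpha}.$$

For facets, $c_0=d^d\kappa_d/(d+1)$ and $Q=1$. We obtain the sharp form of the theorems of [9].

**Corollary 2.** *For facets and the uniform distribution on $M$,*

$$\mathbb EV_{\max}=\frac{\tau\,\mathcal H^d(M)}{\kappa_dN}\Big(\log N-\frac{(d-1)(d-2)}4\log\log N+\log A+\gamma+o(1)\Big),$$

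$$\mathbb EV_{\min}\sim\mathcal H^d(M)\,\Gamma\Big(1+\frac1\alpha\Big)\left(\frac{(d+1)\alpha}{d^d\kappa_d^{1+\alpha}\delta_d\,\Gamma(d-\alpha)}\right)^{1/\alpha}N^{-1-1/\alpha},$$

*where $\alpha=5/3$ for $d=2$ and $\alpha=2$ for $d\ge3$. These asymptotics depend on $K$ only through its surface area.*

For example:

| $M$ | $\mathbb EV_{\max}$ | $\mathbb EV_{\min}$ |
|---|---|---|
| $S^2$ | $\frac{3\sqrt3}{N}\big(\log(3N)+\gamma+o(1)\big)$ | $\sim4\pi\,\Gamma(\frac85)\Big(\frac{5\pi^{1/3}}{2^{4/3}\sqrt3\,\Gamma(1/3)^4}\Big)^{3/5}N^{-8/5}$ |
| $S^3$ | $\frac{4\pi}{3\sqrt3N}\big(\log\frac{128\pi^{3/2}N}{27\sqrt{\log N}}+\gamma+o(1)\big)$ | $\sim\sqrt{\pi/24}\;N^{-3/2}$ |

**What is new.** Already for facets on the sphere, Theorem 1 adds to [9] the exact constants, the expansion of $\mathbb EV_{\max}$ up to $o(1/N)$, the joint limit law, and all moments. It also covers general bodies and densities, and faces of lower dimension. For $1<k<d$ it gives exponents for the minimum that we have not found in the literature. For instance, on $S^3$ the smallest triangle has area of order $N^{-25/24}$. The minimum for $k=1$ is essentially the classical closest-pair law (see [4]), and is included only for completeness.

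We follow [6] in applying the Chen–Stein method to a spatial dependency graph. Counting a random region through its corners, as in Section 3, is a familiar device in coverage problems [1, 8].

## 2. Local geometry

Throughout, $N$ is large and

$$L=\log N,\qquad \rho=(L^2/N)^{1/d},\qquad \Lambda=(\log L)^2,\qquad h=\Lambda/L .$$

Positive constants $c,C$ depend only on $K,f,k$ and may change from line to line. A quantity is *negligible* if it is $O(N^{-m})$ for every $m$. Note that $L^Ce^{-c\Lambda}\to0$.

### Caps and faces

For $x,y\in M$ we have $\langle x-y,\nu(x)\rangle\asymp|x-y|^2$. So the open cap

$$\{y\in M:\langle x-y,\nu(x)\rangle<r^2/2\}$$

contains $M\cap B(x,cr)$ and lies in $B(x,Cr)$. Call it *short* if $r\le\rho$.

A *simplex* is an affinely independent set $Y$ of $k+1$ points of $M$. Define $|Y|$, $\xi(Y)$ and $\zeta(Y)$ through its convex hull. Call $Y$ *local* if it lies in the bounding hyperplane of a short cap. Call it *exposed* in a finite set if such a cap can be chosen disjoint from that set.

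Almost surely the sample is in general position. Every cap that is not short contains one of $O(N)$ fixed sets of measure at least $c\rho^d$. Hence the probability that some such cap misses $\mathcal X_N$ is at most $CNe^{-cL^2}$. Outside this event, **the $k$-faces of $P_N$ are exactly the simplices $Y\subset\mathcal X_N$ that are exposed in $\mathcal X_N$.**

### Charts

Given $x\in M$ and $0<r\le\rho$, use the affine coordinates

$$y=x+rU_xw-r^2w_0\,\nu(x),\qquad w\in T_xM\cong\mathbb R^d,\quad w_0\in\mathbb R,$$

and put $s=N\kappa_df(x)D(x)r^d\le CL^2$. Let $\Omega=\{|w|\le C_0\rho/r\}$, where the constant $C_0$ is large enough that all short caps considered below lie well inside $\Omega$.

Over $\Omega$, the part of $M$ near $x$ is a graph $w_0=G(w)$. Since $M$ is $C^3$ and $f$ is Lipschitz,

$$G(0)=0,\quad\nabla G(0)=0,\quad\nabla^2G=\mathrm{Id}+O(\rho),\qquad N\,d\mu=(1+O(\rho))\frac{s}{\kappa_d}\,dw. \tag{2}$$

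In particular $N\mu(\Omega)\le CL^2$.

Consider a $k$-flat $p+V$, with $p\in V^\perp$, that meets the interior of $K$. The least height of a cap whose bounding hyperplane contains this flat is the distance from $p$ to the boundary of the projection $K|V^\perp$. By Blaschke's rolling theorem, a ball of fixed radius rolls freely in $K$, and hence in all its projections. So if this distance is at most $\rho^2/2$, there is a unique representation

$$p=\operatorname{pr}_{V^\perp}x-\tfrac12r^2\nu(x),\qquad \nu(x)\in V^\perp,\quad r\le\rho .$$

Write $V=U_xE$. Every local simplex $Y$ thus has unique parameters $(x,E,s)$, where $0<s\le s_1(x)$ and $s_1(x)\asymp L^2$.

In the corresponding chart, $\operatorname{aff}Y=\{w\in E,\ w_0=\frac12\}$. The vertices lie on

$$\Sigma=\{w\in E:G(w)=\tfrac12\},$$

which is $O(\rho)$-close to $S^{k-1}$ in $C^2$. Let $\sigma_\Sigma=\mathcal H^{k-1}|_\Sigma/\omega_k$, and let $\Delta$ be the volume of $Y$ in the $w$-coordinates. Then $|Y|=r^kJ\Delta$, that is,

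$$N\kappa_d\,\varphi(x,E)\,|Y|^{d/k}=s\,\Delta^{d/k}. \tag{3}$$

### The distribution of the parameters

We use the Blaschke–Petkantschin formula for hypersurfaces, due to Zähle [15]. Let $\mu$ have a continuous density on a closed strictly convex $C^2$ hypersurface in $\mathbb R^m$. Let $\mu=\int_{V^\perp}\mu_{p+V}\,dp$ be its disintegration into slices, given by the coarea formula. Then, for $1\le k<m$,

$$\mu^{k+1}(dY)=b_{m,k}\int_{\mathrm{Gr}(m,k)}\int_{V^\perp}(k!\,|Y|)^{m-k}\,\mu_{p+V}^{k+1}(dY)\,dp\,dV. \tag{4}$$

This is the thin-shell limit of the classical formula [14, Theorem 7.2.7].

**Lemma 3.** *On ordered local simplices,*

$$\frac{d(N\mu)^{k+1}}{(k+1)!}=(1+O(\rho))\,c_0N\,s^{k-1}\Delta^{j+1}\,d\sigma_\Sigma^{k+1}\,ds\,d\bar\mu .$$

*Proof.* Apply (4) with $m=d+1$. Write $u=\nu(x)$, $U=U_x$ and $V'=V^\perp\cap T_xM$. The map $\operatorname{pr}_{V'}U:E^\perp\to V'$ has absolute determinant $D/J$. So does its adjoint $U:V'\to E^\perp$. Hence the compression of $S_x^{-1}=U^2$ to $V'$ has determinant $(D/J)^2$.

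The inverse Gauss map has differential $S_x^{-1}$. Therefore

$$dp=(1+O(\rho^2))(D/J)^2\,r\,dr\,du,\qquad u\in S^d\cap V^\perp .$$

By invariance, we may instead integrate over $u\in S^d$ and $V\subset u^\perp$, at the cost of the factor $\omega_{j+1}/\omega_{d+1}$. On $S^d$ we have $du=D^{-2}d\mathcal H^d(x)$. The map $E\mapsto UE$ has Jacobian $(D/J)^kJ^{-j}=D^kJ^{-d}$, computed on the tangent space $\operatorname{Hom}(E,\mathbb R^d/E)$. Thus

$$b_{d+1,k}\,dp\,dV=(1+O(\rho^2))\,b_{d,k}\,D^kJ^{-d-2}\,r\,dr\,dE\,d\mathcal H^d(x).$$

In the chart, the projection of $M$ to $V^\perp$ is $w\mapsto(\operatorname{pr}_{E^\perp}w,G(w))$, followed by an affine map of absolute determinant $r^{j+2}D/J$. Also $d\mu=(1+O(\rho))fDr^d\,dw$, and $|\nabla(G|_E)|=1+O(\rho)$ on $\Sigma$. Hence

$$\mu_{p+V}=(1+O(\rho))\,f\,r^{k-2}J\,\omega_k\,\sigma_\Sigma .$$

Insert these formulas and $|Y|=r^kJ\Delta$ into (4). The powers of $J$ cancel, and the measure in the lemma becomes

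$$(1+O(\rho))\frac{(k!)^{j}\omega_k^{k+1}b_{d,k}}{k+1}\,N\,(NfD)^kr^{dk-1}\Delta^{j+1}\,d\sigma_\Sigma^{k+1}\,dr\,d\bar\mu .$$

Finally, $(NfD)^kr^{dk-1}dr=s^{k-1}ds/(d\,\kappa_d^k)$. ∎

## 3. The probability of being a face

Write $\mathbb R^d=\mathbb R^k\oplus\mathbb R^j$. The open balls whose boundary contains $S^{k-1}\times\{0\}$ are

$$B_z=B(z,R_z)=\{w:|w|^2<1+2\langle z,w\rangle\},\qquad z\in\mathbb R^j,\quad R_z=\sqrt{1+|z|^2}.$$

Let $q(s)$ be the probability that some $B_z$ contains no point of a homogeneous Poisson process of intensity $s/\kappa_d$. Then $e^{-s}\le q(s)\le1$, and $q(s)=e^{-s}$ if $j=0$.

Every $B_z$ contains the origin. So each $B_z$ with $R_z\ge R$ contains one of boundedly many fixed balls of radius $R/2$, and

$$\mathbb P(\text{some }B_z\text{ with }R_z\ge R\text{ is empty})\le Ce^{-s(R/2)^d}. \tag{5}$$

For $j\ge1$, take $j$ independent uniform points on $\partial B_z$, and let $v_1,\dots,v_j$ be their projections to $\mathbb R^j$. Put

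$$\chi(z)=\mathbb E\big[\,|\det(v_1,\dots,v_j)|\;\angle(v_1,\dots,v_j)\big].$$

Here $\angle$ is the solid angle of the positive hull, normalized so that $\mathbb R^j$ has angle $1$.

**Lemma 4.** *For $j\ge1$,*

$$q(s)=\frac{d^js^j}{j!}\int_{\mathbb R^j}R_z^{\,j(d-2)}e^{-sR_z^d}\,\chi(z)\,dz. \tag{6}$$

*For all $j\ge0$, $q$ is continuous, $q(0+)=1$, and $q(s)\sim Qs^{j/2}e^{-s}$ as $s\to\infty$.*

*Proof.* Assume $j\ge1$. The set of $z$ for which $B_z$ is empty is the intersection, over the Poisson points $w$, of the half-spaces $\langle z,w\rangle\le(|w|^2-1)/2$. It is almost surely bounded, by (5). By general position it is almost surely empty or a simple $j$-polytope. The external angles at the vertices of a polytope sum to $1$. So $q(s)$ is the expected sum of these angles.

A vertex $z$ is determined by $j$ Poisson points $w_i\in\partial B_z$, and its external angle is $\angle(v_1,\dots,v_j)$, where $v_i$ is the projection of $w_i$. The coarea formula gives

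$$dw_1\cdots dw_j=|\det(v_1,\dots,v_j)|\prod_{i=1}^j\frac{\mathcal H^{d-1}|_{\partial B_z}(dw_i)}{R_z}\;dz .$$

The ball $B_z$ is empty with probability $e^{-sR_z^d}$. The Mecke formula now gives (6).

The function $\chi$ is continuous and at most $(2R_z)^j$. So $q$ is continuous, and Laplace's method gives

$$q(s)\sim\frac{d^js^j}{j!}\Big(\frac{2\pi}{sd}\Big)^{j/2}\chi(0)\,e^{-s}.$$

At $z=0$ the $v_i$ are symmetric, and the $2^j$ cones spanned by $\pm v_1,\dots,\pm v_j$ tile $\mathbb R^j$. Hence $\chi(0)=2^{-j}\,\mathbb E|\det(v_i)|$.

Multiply the $v_i$ by independent chi variables with $d$ degrees of freedom, each of mean $\sqrt2\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$. This gives a standard Gaussian $j\times j$ matrix, whose mean absolute determinant is $2^{j/2}\Gamma(\frac{j+1}2)/\sqrt\pi$. The stated value of $Q$ follows. ∎

Let $\eta$ be a Poisson process on $M$ with intensity $N\mu$.

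**Lemma 5.** *Uniformly over local simplices $Y$,*

$$\mathbb P(Y\text{ is exposed in }\eta)=(1+o(1))\,q(s)+O(e^{-cL^2}).$$

*Proof.* In the chart of $Y$, a short cap whose bounding hyperplane contains $Y$ has the form $\{2G(w)<1+2\langle z,w\rangle\}$ with $z\in E^\perp$. By (2), with $\theta_\pm=1\pm C\rho$, we have inside $\Omega$

$$\theta_+^{-1}B_{z/\theta_+}\subset\{2G(w)<1+2\langle z,w\rangle\}\subset\theta_-^{-1}B_{z/\theta_-}.$$

A short cap lies well inside $\Omega$, so it contains the whole inner ball. Conversely, if $R_z\le c\rho/r$ with $c$ small, then the outer ball lies in $\Omega$. The cap then has height at most $Cr^2R_z^2\le\rho^2/2$, so it is short.

On $\Omega$, couple $\eta$ between homogeneous Poisson processes of intensities $(1\pm C\rho)s/\kappa_d$. Rescaling, and using (5) with $R\asymp\rho/r$, we obtain

$$q((1+C\rho)s)-Ce^{-cL^2}\le\mathbb P(Y\text{ is exposed in }\eta)\le q((1-C\rho)s).$$

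Since $\rho s\to0$ uniformly, Lemma 4 gives $q((1\pm C\rho)s)=(1+o(1))q(s)$ uniformly. ∎

For a measurable family $\mathcal A$ of local simplices, let $I(\mathcal A)$ be the expected number of $Y\in\mathcal A$ that are contained in $\eta$ and exposed in $\eta$. The Mecke formula and Lemmas 3 and 5 give, uniformly in $\mathcal A$,

$$I(\mathcal A)=(1+o(1))\,c_0N\int_{\mathcal A}s^{k-1}q(s)\,\Delta^{j+1}\,d\sigma_\Sigma^{k+1}\,ds\,d\bar\mu+O(e^{-cL^2}). \tag{7}$$

## 4. Almost flat simplices

A small perturbation of the vertices can change the volume of an almost flat simplex by a large factor. So for the minimum we cannot simply replace $\Sigma$ by a sphere. We need an estimate that is uniform in $\Sigma$.

**Lemma 6.** *Let $k\ge2$. Let $G$ be $C^2$ on $B(0,2)\subset\mathbb R^k$, with $G(0)=0$, $\nabla G(0)=0$ and $\|\nabla^2G-\mathrm{Id}\|\le\varepsilon$, where $\varepsilon$ is sufficiently small. Put $\Sigma=\{G=\frac12\}$ and*

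$$\Psi_\Sigma(t)=\int\Delta^{j+1}\mathbf 1\{\Delta\le t\}\,d\sigma_\Sigma^{k+1}.$$

*Then $\Psi_\Sigma(t)\le Ct^\alpha$ for all $t>0$. As $(t,\varepsilon)\to(0,0)$, we have $t^{-\alpha}\Psi_\Sigma(t)\to\delta_k/\alpha$, and the simplices having an altitude greater than $k\sqrt t$ contribute $o(t^\alpha)$.*

*Proof.* **Case $k=2$**, where $\alpha=j+5/3$. Parametrize $\Sigma$ by the angle $\vartheta$ of its normal. Its radius of curvature is $R(\vartheta)=1+O(\varepsilon)$, and $d\sigma_\Sigma=R\,d\vartheta/2\pi$.

Three normals cut the circle into three arcs. Let $g_1,g_2$ be the lengths of the two shorter arcs, in cyclic order, so that $g_1+g_2\le4\pi/3$. For independent uniform angles, $(g_1,g_2)$ has constant density $3/(2\pi^2)$ on $\{0<g_1,g_2\le2\pi-g_1-g_2\}$.

Let $\vartheta$ be the angle at which these two arcs meet. Writing two sides of the triangle as integrals of the tangent vector gives

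$$\Delta=\frac12\int_0^{g_1}\!\!\int_0^{g_2}R(\vartheta-a)R(\vartheta+b)\sin(a+b)\,db\,da
=2\sin\frac{g_1}2\sin\frac{g_2}2\sin\frac{g_1+g_2}2+O(\varepsilon P(g)),$$

where $P(g)=g_1g_2(g_1+g_2)/4$. Thus $\Delta\asymp P(g)$, and $\Delta/P(g)\to1$ as $g,\varepsilon\to0$.

Using $g_1+g_2$ and $g_1/(g_1+g_2)$ as coordinates, we find

$$\operatorname{area}\{g\in\mathbb R_+^2:P(g)\le y\}=\tfrac12(4y)^{2/3}\,\Gamma(\tfrac13)^2/\Gamma(\tfrac23).$$

This proves the upper bound. Substitute $g=t^{1/3}g'$. Dominated convergence and $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ give

$$t^{-\alpha}\Psi_\Sigma(t)\to\frac3{2\pi^2}\int_{\{P\le1\}}P^{j+1}\,dg'=\frac{\delta_2}\alpha .$$

For fixed $g'$, all sides have order $t^{1/3}$, so all altitudes are $O(t^{2/3})$. The last assertion follows by dominated convergence as well.

**Case $k\ge3$**, where $\alpha=j+2$. For a unit vector $e$, let $\sigma_{e,p}$ be the slice of $\sigma_\Sigma$ in the hyperplane $\langle w,e\rangle=p$, and let $m_\Sigma(e,p)$ be its mass.

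These masses are uniformly bounded. Indeed, let $g$ be the distance from a hyperplane cutting $\Sigma$ to the nearer parallel tangent hyperplane. The principal curvatures of $\Sigma$ lie in $[\frac12,2]$. So the section is a convex surface inside a ball of radius $C\sqrt g$, and has $\mathcal H^{k-2}$-measure at most $Cg^{(k-2)/2}$. On the section, the tangential gradient of $\langle\cdot,e\rangle$ along $\Sigma$ has length at least $c\sqrt g$. Hence $m_\Sigma\le Cg^{(k-3)/2}\le C$.

Apply (4) in $\mathbb R^k$ to the first $k$ vertices, and let $v$ be the $(k-1)$-volume they span. If the last vertex has signed distance $kty/v$ from their hyperplane, then $\Delta=t|y|$. With $de$ the uniform probability measure on $S^{k-1}$, this gives

$$t^{-\alpha}\Psi_\Sigma(t)=\frac{k!\,\omega_k}2\int\!\!\int_{\mathbb R}\int\!\!\int_{-1}^1|y|^{j+1}\,m_\Sigma\Big(e,p+\frac{kty}v\Big)\,dy\,d\sigma_{e,p}^k\,dp\,de .$$

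The right side is bounded, which proves the first assertion.

Fix $e$ and $|p|<1$, and let $(t,\varepsilon)\to(0,0)$. By transversality, $\sigma_{e,p}$ converges weakly to the corresponding slice of the unit sphere. Under that slice measure, $v>0$ almost everywhere. Therefore $\sigma_{e,p}^k(v\le\sqrt t)\to0$.

On $\{v>\sqrt t\}$ we have $|kty/v|\le k\sqrt t$. By transversality again, the factor $m_\Sigma$ converges uniformly on this set to

$$m(p)=\frac{\Gamma(k/2)}{\sqrt\pi\,\Gamma((k-1)/2)}(1-p^2)^{(k-3)/2}.$$

For $|p|>1$ the slices are eventually empty. By dominated convergence, the limit is

$$\frac{k!\,\omega_k}{\alpha}\int_{-1}^1m(p)^{k+1}dp=\frac{\delta_k}\alpha .$$

The altitude from the last vertex exceeds $k\sqrt t$ only when $v<\sqrt t$, and that region contributes $o(t^\alpha)$. By symmetry the same holds for every vertex. ∎

## 5. Expected numbers of extreme faces

Define two families of local simplices:

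$$\mathcal L=\{\xi>-2\log L,\ \ s\le a_N+\Lambda\},$$

$$\mathcal S=\{\zeta\le L^2,\ \text{ all altitudes in }\mathbb R^{d+1}\text{ are at most }N^{-1/d-1/(3\alpha)}\}.$$

**Proposition 7.**

*(a) Uniformly for $|y|\le2\log L$, both $I(\xi>y)$ and $I(\mathcal L\cap\{\xi>y\})$ equal $(1+o(1))e^{-y}$. For $0\le y\le L^{3/2}$ we have $I(\xi>y)\le Ce^{-y/2}$.*

*(b) Uniformly for $1/L\le u\le L^2$, both $I(\zeta\le u)$ and $I(\mathcal S\cap\{\zeta\le u\})$ equal $(1+o(1))u^\alpha$.*

*(c) For Borel $M'\subset M$, we have $I((\mathcal L\cup\mathcal S)\cap\{x\in M'\})\le L^C\mu(M')+O(e^{-cL^2})$.*

*Proof.* **(a)** First let $\Delta$ be the volume spanned by $k+1$ independent uniform points on $S^{k-1}$. Miles' formula [10] states that, for positive integers $p$,

$$\mathbb E\Delta^p=\frac1{(k!)^p}\,\frac{\Gamma\big(\frac{k(k-1)+(k+1)p}2\big)}{\Gamma\big(\frac{k(k-1)+kp}2\big)}\left(\frac{\Gamma(\frac k2)}{\Gamma(\frac{k+p}2)}\right)^{k+1}\prod_{i=1}^k\frac{\Gamma(\frac{i+p}2)}{\Gamma(\frac i2)} .$$

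Put $Z=\frac dk\log(\tau/\Delta)\in[0,\infty]$. Apply Stirling's formula with $p=ad/k$, and use monotonicity between integer values of $p$. This gives

$$\mathbb Ee^{-aZ}\sim Ha^{-\ell}\qquad(a\to\infty).$$

Define

$$T(a)=c_0\,\mathbb E\Big[\Delta^{j+1}\int_{ae^Z}^\infty s^{k-1}q(s)\,ds\Big].$$

By Lemma 4, with $b=k-1+j/2-k(j+1)/d$,

$$T(a)\sim c_0\tau^{j+1}Q\,a^{k-1+j/2}e^{-a}\;\mathbb E\big[e^{bZ-a(e^Z-1)};\,Z<\infty\big].$$

The last expectation is at most $\mathbb Ee^{-(a-b)Z}$. Restricting to $Z\le a^{-2/3}$ shows that it is at least $(1-o(1))(\mathbb Ee^{-aZ}-e^{-a^{1/3}})$. Since $\beta=k-1+j/2-\ell$, we get

$$T(a)\sim A\,a^\beta e^{-a}. \tag{8}$$

Now put $\psi=\varphi/\varphi_*\ge1$. This function is Lipschitz on $\mathcal G$, so for $a\ge1$,

$$ca^{-C}e^{-a}\le\int e^{-a\psi}d\bar\mu\le e^{-a}.$$

Hence $a_N=L+O(\log L)$. By (1), $d\pi_N=ANL^\beta e^{-a_N\psi}d\bar\mu$ is a probability measure, and

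$$\pi_N(\psi>1+h)\le L^Ce^{-\Lambda/2}. \tag{9}$$

Let $-2\log L\le y\le L^{3/2}$. By (3), the condition $\xi>y$ reads

$$s(\Delta/\tau)^{d/k}>(a_N+y)\psi .$$

Radial projection of $\Sigma$ onto $S^{k-1}$ changes $\sigma_\Sigma$ by a factor $1+O(\rho)$, and changes $\Delta$ by $O(\rho)$. As $s\le CL^2$, the left side changes by $o(1)$. The condition forces $\Delta\ge cL^{-2}$, so the weight $\Delta^{j+1}$ changes by a factor $1+o(1)$.

Extending the $s$-integral in (7) to infinity costs $O(e^{-cL^2})$. Such errors can be absorbed, because the main term is at least $e^{-CL^{3/2}}$. Thus (7) and (8) give

$$I(\xi>y)=(1+o(1))\int\Big(\frac{(a_N+y)\psi}{L}\Big)^{\beta}e^{-y\psi}\,d\pi_N .$$

For $y\ge0$ this is at most $Ce^{-y/2}$. For $|y|\le2\log L$ it is $(1+o(1))e^{-y}$, by (9) and $h\log L\to0$. Finally, (7) gives

$$I(s>a_N+\Lambda)\le L^Ce^{-\Lambda}=o(L^{-2}),$$

so restricting to $\mathcal L$ does not change the asymptotics.

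**(b)** Let $u=u_N$ be any sequence in $[1/L,L^2]$. By (3), $\zeta\le u$ means

$$\Delta\le t:=u\,(\lambda N)^{-1/\alpha}(\kappa_d\varphi/s)^{k/d}.$$

Suppose $k\ge2$. The main term of (7), divided by $u^\alpha$, is

$$\frac{c_0}{\lambda}\int\!\!\int_0^{s_1(x)}(\kappa_d\varphi)^{k\alpha/d}\,s^{k-1-k\alpha/d}\,q(s)\,\frac{\Psi_\Sigma(t)}{t^\alpha}\,ds\,d\bar\mu. \tag{10}$$

Since $\alpha<d$, the function $s^{k-1-k\alpha/d}q(s)$ is integrable. For fixed $(x,E,s)$ we have $t\to0$. By Lemma 6 and dominated convergence, (10) tends to $1$.

For fixed $(x,E,s)$, an altitude at most $k\sqrt t$ in the chart corresponds to a true altitude $O(r\sqrt t)=O(LN^{-1/d-1/(2\alpha)})$. By the last assertion of Lemma 6, restricting to $\mathcal S$ does not change the limit.

Suppose $k=1$. Then $c_0=1$, and $\Sigma$ consists of two points at distance $2+O(\rho)$. So $\int\Delta^d\,d\sigma_\Sigma^2\sim2^{d-1}$, and the condition becomes

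$$s\le(1+O(\rho))\,\frac{u^d\kappa_d\varphi}{2^d\lambda N}.$$

As $q(0+)=1$, (7) gives $I(\zeta\le u)\sim u^d$. All these segments belong to $\mathcal S$.

**(c)** On $\mathcal L$ we have $s\ge L-C\log L$, so (7) gives the bound. For $\mathcal S$, restrict the integrals in the proof of (b) to $x\in M'$, with $u=L^2$. ∎

## 6. Extreme faces do not cluster

Call two local simplices *neighbours* if their base points $x$ are within distance $C_1\rho$, where $C_1$ is any fixed constant. Let $\Pi(\mathcal A)$ be the expected number of ordered pairs of distinct neighbours in $\mathcal A$ that are both contained in $\eta$ and exposed in $\eta$.

**Proposition 8.** *Uniformly over $\mathcal A\subset\mathcal L\cup\mathcal S$, we have $\Pi(\mathcal A)=o(1)\,I(\mathcal A)$.*

*Proof.* Write the second simplex of a pair $(Y,Y')$ as $Y'=Y_0\cup\{y_1,\dots,y_i\}$, with $Y_0\subsetneq Y$ and $i\ge1$ new vertices. Adding points to $\eta$ can only destroy exposure. By the Mecke formula and the symmetry between $Y$ and $Y'$, it suffices to show that

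$$\int\mathbb P(Y\text{ and }Y'\text{ are exposed in }\eta)\,d(N\mu)^i(y_1,\dots,y_i)=o(1)\,\mathbb P(Y\text{ is exposed in }\eta), \tag{11}$$

uniformly in $Y$ and $Y_0$, in the two cases below. The integral is over neighbours $Y'$ of $Y$ of the stated type. Each new vertex ranges over a set of $N\mu$-measure at most $CL^2$.

**Case 1: $Y'\in\mathcal S$.** Given the other vertices, $y_i$ lies within $N^{-1/d-1/(3\alpha)}$ of a flat of dimension $k-1\le d-1$. It also lies within $C\rho$ of the base point $x$ of $Y$. Projecting to $T_xM$, we see that it ranges over a set of $N\mu$-measure at most

$$CN\rho^{d-1}N^{-1/d-1/(3\alpha)}\le CL^2N^{-1/(3\alpha)}.$$

Dropping the requirement that $Y'$ be exposed proves (11).

**Case 2: $Y,Y'\in\mathcal L$.** We use the following inequality. If a $k$-simplex has vertices $w^0,\dots,w^k$, centroid $\bar w$ and volume $\Delta$, then for every point $z$,

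$$(\Delta/\tau)^{2/k}\le\frac1{k+1}\sum_{l=0}^k|w^l-z|^2-|\bar w-z|^2. \tag{12}$$

To prove it, write the centred simplex as the image, under a linear map $\Phi$, of a regular simplex inscribed in $S^{k-1}$. The two sides are $\det(\Phi^*\Phi)^{1/k}$ and $\operatorname{tr}(\Phi^*\Phi)/k$, so (12) is the AM–GM inequality.

Work in the chart of $Y$. By (3) and the definition of $\mathcal L$,

$$s=(1+O(h))L,\qquad\Delta\ge(1-Ch)\tau .$$

Let $\Delta'$ and $E'$ be the volume and direction of $Y'$ in the same $w$-coordinates. The affine hull of $Y'$ makes an angle $O(\rho)$ with $T_xM$, so $|Y'|=(1+O(\rho))r^kJ(x,E')\Delta'$. Since $\varphi(x,E')\ge\varphi_*$,

$$a_N-2\log L<a_N+\xi(Y')\le(1+O(\rho))\,s\,(\Delta'/\tau)^{d/k}.$$

Hence also $\Delta'\ge(1-Ch)\tau$.

*Step 1: witness balls.* A cap exposing $Y$ or $Y'$ is a sublevel set of $G$ minus an affine function. By (2), it lies between concentric balls of radii $(1\pm C\rho)R$, with $R\le C\rho/r\le CL$. So each exposed simplex has a *witness*: an empty ball in $\Omega$ whose boundary is within $1/L$ of all its vertices. By (12), every witness has radius at least $1-Ch$.

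*Step 2: the witnesses nearly coincide.* Let $\mathcal E$ be the event that $\Omega$ contains two empty balls, possibly equal, with radii in $[\frac12,2]$ and with union of volume at least $(1+h)\kappa_d$.

Shrink the balls so that their centres and radii lie on a grid of mesh $1/L$. This loses volume $O(1/L)$ and leaves at most $L^C$ possibilities. By (2),

$$\mathbb P(\mathcal E)\le L^Ce^{-s(1+h)}\le L^Ce^{-s-\Lambda/2}.$$

Thus $\mathcal E$ contributes $o(e^{-s})$ to the left side of (11).

Outside $\mathcal E$, every witness has radius at most $1+h$. The union of two witnesses whose centres are at distance $g$ has volume at least $(1-Ch)\kappa_d+c\min(g,1)$. So the centres of the witnesses of $Y$ and $Y'$ are within $Ch$ of each other.

*Step 3: locating the witness of $Y$.* Work outside $\mathcal E$, and let the witness of $Y$ be $B(z_0,R)$. The vertices $w^l$ of $Y$ lie in $E$ and satisfy

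$$|w^l|=1+O(\rho),\qquad |w^l-z_0|=R+O(1/L).$$

Hence $\langle w^l-w^0,z_0\rangle=O(1/L)$ for every $l$. Since $\Delta\ge\tau/2$, the $E$-component of $z_0$ is $O(1/L)$.

So $z_0$ is within $O(1/L)$ of a point $z$ of the grid $L^{-1}\mathbb Z^j\subset E^\perp$, with $|z|\le1$ and $R=R_z+O(1/L)$. The deterministic ball $B(z,R_z-C/L)$ is therefore empty. Since $R_z^d\ge1+|z|^2$,

$$\sum_z\mathbb P\big(B(z,R_z-C/L)\text{ is empty}\big)\le C\sum_ze^{-s-s|z|^2}\le CL^{j/2}e^{-s}. \tag{13}$$

*Step 4: the new vertices.* Fix such a $z$. By Step 2, all vertices of $Y'$ lie in the shell $\big||w-z|-1\big|\le Ch$. This shell has $N\mu$-measure $O(Lh)=O(\Lambda)$.

By (12), the centroid of $Y'$ is within $C\sqrt h$ of $z$. Given the other vertices, $y_i$ is therefore confined to the intersection of the shell with a ball of radius $C\sqrt h$. That set has $N\mu$-measure $O(\Lambda h^{(d-1)/2})$.

Together with (13), this bounds the left side of (11) by

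$$o(e^{-s})+C\Lambda^{k+1}h^{(d-1)/2}L^{j/2}e^{-s}.$$

As $d\ge2$, this is $o(L^{j/2}e^{-s})$. By Lemmas 4 and 5, $\mathbb P(Y\text{ is exposed in }\eta)\asymp L^{j/2}e^{-s}$. This proves (11). ∎

## 7. Proof of Theorem 1

### Comparison with Poisson samples

Let $\mathsf n(\cdot)$ be a unit-rate Poisson counting process independent of the $X_i$. Let $\eta^-\subset\eta\subset\eta^+$ consist of the first $\mathsf n(N-N^{2/3})$, $\mathsf n(N)$ and $\mathsf n(N+N^{2/3})$ points $X_i$. Outside an event of negligible probability, $\eta^-\subset\mathcal X_N\subset\eta^+$.

For a family $\mathcal A$ of local simplices, let $W(\mathcal A)$ be the number of $k$-faces of $P_N$ whose vertex set is in $\mathcal A$. Let $W^\pm(\mathcal A)$ be the number of $Y\in\mathcal A$ that are contained in $\eta^\pm$ and exposed in $\eta^\mp$. Outside an event of negligible probability, all $k$-faces are local and

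$$W^-(\mathcal A)\le W(\mathcal A)\le W^+(\mathcal A). \tag{14}$$

Given $\eta^-$, a short cap that misses $\eta^-$ also misses $\eta^+$ with probability at least $\exp(-CN^{2/3}\rho^d)=1-o(1)$. The Mecke formula therefore gives, uniformly in $\mathcal A$,

$$\mathbb EW^\pm(\mathcal A)=(1+o(1))\,I(\mathcal A). \tag{15}$$

### Poisson approximation

Let $\mathcal A\subset\mathcal L\cup\mathcal S$. Partition $M$ into the Voronoi cells of a maximal $\rho$-separated set. Let $W_i$ count those simplices counted by $W^-(\mathcal A)$ whose base point is in cell $i$. It depends only on the points of $\eta^-$ and $\eta^+$ within $C\rho$ of that cell.

Write $i\sim i'$ if two distinct cells have intersecting $C\rho$-neighbourhoods. This defines a dependency graph of bounded degree. Choose $C_1$ so that simplices based in equal or adjacent cells are neighbours.

Put $p_i=\mathbb P(W_i\ge1)$. Every simplex counted by $W^-$ is contained in $\eta$ and exposed in $\eta$. So Proposition 8 gives

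$$\sum_i\mathbb E\,W_i(W_i-1)+\sum_{i\sim i'}\mathbb E\,W_iW_{i'}=o(1)\,I(\mathcal A). \tag{16}$$

With (15), this yields $\sum p_i=(1+o(1))I(\mathcal A)$. Proposition 7(c) gives $\max p_i\to0$.

By the Chen–Stein bound of Arratia, Goldstein and Gordon [3, Theorem 1], the total variation distance between the law of $\sum_i\mathbf 1\{W_i\ge1\}$ and the Poisson law of mean $\sum p_i$ is at most

$$2\Big(\sum_ip_i^2+\sum_{i\sim i'}\big(p_ip_{i'}+\mathbb P(W_i\ge1,\,W_{i'}\ge1)\big)\Big).$$

Combining this with (16), we obtain

$$I(\mathcal A)\to m<\infty\quad\Longrightarrow\quad W^-(\mathcal A)\xrightarrow{\ d\ }\operatorname{Poisson}(m). \tag{17}$$

We also need a bound for large $I(\mathcal A)$. Colour the dependency graph properly with boundedly many colours. The $W_i$ of one colour are independent, and some colour carries a fixed proportion of $\sum p_i$. Hence

$$\mathbb P(W^-(\mathcal A)=0)\le e^{-cI(\mathcal A)}. \tag{18}$$

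### Part 1

Let $\mathcal B_1\subset(-\infty,\infty]$ and $\mathcal B_2\subset[0,\infty)$ be finite unions of relatively compact intervals. Consider the families of local simplices

$$\mathcal A'=\{\xi\in\mathcal B_1\}\cup\{\zeta\in\mathcal B_2\},\qquad\mathcal A=\mathcal A'\cap(\mathcal L\cup\mathcal S).$$

The first union is disjoint for large $N$. By Proposition 7, both $I(\mathcal A')$ and $I(\mathcal A)$ tend to

$$m=\int_{\mathcal B_1}e^{-y}dy+\int_{\mathcal B_2}\alpha u^{\alpha-1}du .$$

By (15), the nonnegative variable $W^+(\mathcal A')-W^-(\mathcal A)$ has mean tending to $0$. By (14) and (17), the number of $k$-faces with $\xi\in\mathcal B_1$ or $\zeta\in\mathcal B_2$ converges in law to $\operatorname{Poisson}(m)$. Its mean also tends to $m$, because there are at most $N^{k+1}$ faces and the exceptional events have negligible probability.

We now apply Kallenberg's criterion [12, Proposition 3.22] on the disjoint union of the two state spaces. It states that convergence of means and void probabilities on such sets implies convergence in distribution, when the limit is a simple point process that almost surely avoids their endpoints. This proves part 1.

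### Part 2

The limit distribution follows from part 1. For the moments, combine (14), (15), (18) and Proposition 7. Up to uniformly negligible additive terms,

$$\begin{aligned}
\mathbb P(\max\xi>y)&\le Ce^{-y/2}&&(0\le y\le L^{3/2}),\\
\mathbb P(\max\xi\le-y)&\le\exp(-ce^{y})&&(0\le y\le2\log L),\\
\mathbb P(\min\zeta>u)&\le\exp(-cu^\alpha)&&(1\le u\le L^2).
\end{aligned}$$

At the right endpoint of each range, the bound is itself negligible. Moreover, $|\max\xi|$ and $\min\zeta$ are deterministically at most $N^C$. Integrating the tails shows that every absolute moment of both variables is bounded in $N$. Hence all moments, including mixed ones, converge.

### Part 3

The two limit laws have means $\gamma$ and $\Gamma(1+1/\alpha)$. The formula for $\mathbb EV_{\min}$ follows at once. For the maximum, write

$$V_{\max}=\tau\Big(\frac{a_N}{N\kappa_d\varphi_*}\Big)^{k/d}\Big(1+\frac{\max\xi}{a_N}\Big)^{k/d}.$$

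We have $(1+z)^{k/d}=1+\frac kdz+O(z^2)$ uniformly for $z\ge-1$. By part 2, the last factor has mean

$$1+\frac kd\cdot\frac{\gamma+o(1)}{a_N}=\Big(1+\frac{\gamma+o(1)}{a_N}\Big)^{k/d}.$$

This completes the proof of Theorem 1. ∎
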